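\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\bra}[1]{\langle#1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{An exact criterion for the non-Markovian revival of entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A necessary and sufficient condition is derived for the revival of
entanglement among identical qubits, each coupled to its own
reservoir. It involves only the single qubit dynamics, holds for any
noise and requires no noiseless ancilla. Some state of finitely many
qubits is fully separable at time $s$ and entangled at time $t$
exactly when the channel at $t$ is neither entanglement breaking nor
a positive post-processing of the channel at $s$. For separability
across one cut, positivity is replaced by complete positivity. The
same conditions decide which whole sequences of dark and bright
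periods can occur, and the revived entanglement can be made
distillable and extensive. The criterion is then extended to qudits
and applied to thermal and to eternally non-Markovian noise, where
revivals are found that no two-qubit state can show.
\end{abstract}

\maketitle

Entanglement between distant systems is a basic resource of quantum
information, and local noise can remove all of it in a finite time
\cite{yu,almeida}. This ``entanglement sudden death'' (ESD) need not
be final. Bellomo, Lo Franco and Compagno \cite{bellomo} obtained the
dynamics of independent bodies from that of a single body, and showed
that two qubits in separate zero temperature Lorentzian reservoirs
can regain entanglement after a dark period. They attributed the
effect to the memory of the single qubit dynamics. Revivals have since
been observed \cite{xu} and have been found in many other models,
including classical environments \cite{lofranco}.

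It is then natural to ask exactly which single body dynamics allow a
revival. Necessary conditions are known. Entanglement cannot grow
during a step described by local completely positive (CP) maps
\cite{rivas}, and it cannot reappear between two bodies during a step
described by local positive maps, although a non-positive step may
leave a given state separable \cite{sargolzahi}. General converse
results concern the increase of some quantifier, such as
distinguishability \cite{buscemi,bylicka,benatti} or suitably defined
correlations \cite{desantis1,desantis2}. The closest to our problem is
due to Ko{\l}ody\'nski, Rana and Streltsov \cite{kolodynski}. They
proved that the negativity of a suitable state increases under every
non-Markovian evolution that is invertible or acts on a qubit. Their
scheme uses noiseless ancillas and, for invertible dynamics, the
negativity grows from a value that is already nonzero. It does not
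tell whether entanglement that has completely disappeared can return
when every body is noisy. In this letter we answer that question,
first by deriving a necessary and sufficient condition for any
prescribed sequence of deaths and revivals. We then evaluate it for
the model of Ref.~\cite{bellomo} and for noise of other kinds.

We consider $N$ identical $d$-level bodies, each interacting only with
its own reservoir and initially uncorrelated with it. The single body
dynamics is a continuous family of quantum channels $\Lambda_t$, and
an initial state $\rho$ evolves as \cite{bellomo}
\begin{equation}\label{evolution}
\rho(t)=\Lambda_t^{\otimes N}[\rho].
\end{equation}
An operator is called fully separable if it is a sum of tensor
products of positive single body operators, and a state that is not
fully separable is called entangled. Separability across a cut $A|B$
is defined in the same way, with the two groups $A$ and $B$ in place
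of the bodies. We denote by $\Phi$ the projector on
$\sum_i\ket{ii}/\sqrt d$ and by
$\chi_t=(\id\otimes\Lambda_t)[\Phi]$ the Choi state. The channel
$\Lambda_t$ is entanglement breaking (EB) when $\chi_t$ is separable,
or equivalently when it measures its input and prepares a state
depending on the outcome \cite{hsr}. Two times are compared through
the equation
\begin{equation}\label{propagator}
\Lambda_t=V\circ\Lambda_s
\end{equation}
for a linear map $V$. If $\Lambda_s$ is invertible, its only solution
is the trace preserving propagator $V=\Lambda_t\circ\Lambda_s^{-1}$.

Let $S$ and $T$ be nonempty compact sets of times, to be the dark and
the bright times. They may interlace in any way. For qubits our result
is the following.

\emph{(I) There are a finite $N$ and an $N$-qubit state that is fully
separable at all $s\in S$ and entangled at all $t\in T$ if and only
if}

\emph{(a) no $\Lambda_t$ with $t\in T$ is EB, and}

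\emph{(b) for no $s\in S$ and $t\in T$ does Eq.~(\ref{propagator})
have a positive solution $V$.}

\emph{(II) There are a finite $N$, a cut $A|B$ and an $N$-qubit state
that is separable across the cut at all $s\in S$ and entangled across
it at all $t\in T$ if and only if (a) holds and}

\emph{(b$'$) for no $s\in S$ and $t\in T$ does Eq.~(\ref{propagator})
have a CP solution $V$.}

\emph{In both cases there is an $r>0$ such that, for arbitrarily large
$N$, the state can be chosen with distillable entanglement at least
$rN$ across a fixed cut at all $t\in T$.}

Since Eq.~(\ref{evolution}) is local, such a state is entangled at
time zero. Whenever a dark time precedes a bright one, it therefore
undergoes ESD and then revives.

The necessity of the conditions is simple. If $\Lambda_t$ is EB, every
body is measured and prepared anew, and $\rho(t)$ is fully separable.
If Eq.~(\ref{propagator}) holds, then
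$\rho(t)=V^{\otimes N}[\rho(s)]$. For positive $V$ this preserves full
separability. For CP $V$ the tensor powers acting on $A$ and on $B$ are
positive, and separability across the cut is preserved.

Sufficiency is not immediate, because the separable states that
$V^{\otimes N}$ would entangle may be out of reach of the evolution up
to time $s$. We shall join an entangled \emph{carrier}, which survives
the noise at time $t$, to a set of \emph{probes}, which hide its
entanglement at the dark times. For the moment we fix one $t\in T$.

To build the carrier we use the fact that every entangled two-qubit
state is distillable \cite{horodecki97}. By (a), local operations and
classical communication then turn $\chi_t^{\otimes\ell}$, for large
$\ell$, into a state with fidelity to $\Phi$ as close to one as we
wish. Such a protocol has product Kraus operators, and at least one of
its branches,
$(K\otimes K')\chi_t^{\otimes\ell}(K\otimes K')^\dag$, has after
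normalization a fidelity no smaller than the average. Moving $K$
across the maximally entangled state, we see that this branch is
proportional to the Choi matrix of
\begin{equation}\label{L}
L=\mathcal{D}\circ\Lambda_t^{\otimes\ell}\circ\mathcal{E},
\end{equation}
where $\mathcal{E}[Z]=K^{\mathsf T}Z(K^{\mathsf T})^\dag$ and
$\mathcal{D}[Z]=K'ZK'^\dag$ are CP. After rescaling $K$, the map $L$ is
thus arbitrarily close to the identity. The carrier is the state
$\sigma\propto(\mathcal{E}\otimes\mathcal{E})[\Phi]$ of $k=2\ell$
bodies. The local filter $\mathcal{D}\otimes\mathcal{D}$ turns
$\Lambda_t^{\otimes k}[\sigma]$ into a multiple of
$(L\otimes L)[\Phi]$. We fix $\ell$ so that this state has positive
coherent information. We also fix a number $R>0$ such that
\begin{equation}\label{R}
\sigma+RI\quad\textrm{is fully separable}.
\end{equation}
This is possible because the identity $I$ is an interior point of the
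cone of fully separable operators \cite{ball}.

By a probe for the time $s$ we mean a Hermitian operator $H$ on $n$
bodies such that
\begin{equation}\label{probe}
\Lambda_s^{\otimes n}[H]\geq0,\qquad
\Lambda_t^{\otimes n}[H]\not\geq0 .
\end{equation}
We now show that each $s\in S$ has a probe, with $n=1$ in case (I).
Let first $\Lambda_s$ be invertible. If $V^{\otimes n}$ is not
positive, there is a $Z\geq0$ with $V^{\otimes n}[Z]\not\geq0$, and
$H=(\Lambda_s^{-1})^{\otimes n}[Z]$ is a probe. Under (b) this applies
with $n=1$. Under (b$'$) we adapt the distillation argument of
Ref.~\cite{mrw}. For every map of the form (\ref{L}),
\begin{equation}\label{VL}
V\otimes L=(\id\otimes\mathcal{D})\circ V^{\otimes(\ell+1)}\circ
\big(\id\otimes(\Lambda_s^{\otimes\ell}\circ\mathcal{E})\big).
\end{equation}
If all tensor powers of $V$ were positive, the right side would be
positive. Letting $L\to\id$ we would find that $V\otimes\id$ is
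positive, so that $V$ is CP, contrary to (b$'$). Hence some
$V^{\otimes n}$ is not positive.

Let now $\Lambda_s$ be singular. The kernel of a singular qubit
channel contains a nonzero Hermitian operator, which is traceless
because the trace is preserved. Up to a rotation of the input we may
take it to be $\sigma_y$. The channel is then unchanged when it is
preceded by transposition, so its Choi state has positive partial
transpose and is separable \cite{ppt}. Singular qubit channels are
therefore EB, and by (a) the channel $\Lambda_t$ is invertible. It
sends every nonzero traceless Hermitian $H$ to a nonzero traceless
operator, which cannot be positive. Thus any nonzero Hermitian $H$ in
the kernel of $\Lambda_s$ is a probe with $n=1$.

Finitely many probes suffice for the whole of $S$. If $\Lambda_s[I]$
is singular, the channel resets the qubit to a fixed pure state. At
such a time every $\rho(s)$ is a product state and no probe is needed.
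For the other $s\in S$ we define the unital maps
\begin{equation}
\tilde\Lambda_s[Z]=\Lambda_s[I]^{-1/2}\,\Lambda_s[Z]\,
\Lambda_s[I]^{-1/2},
\end{equation}
which have the same probes as $\Lambda_s$. Their closure $\mathcal{K}$
is a compact set of unital CP maps. Each $\Gamma\in\mathcal{K}$ is
either one of the $\tilde\Lambda_s$, or a limit along times $s_i$
that approach a reset to some state $\ket{e}$. In the second case the
larger eigenvalue of $\Lambda_{s_i}[I]$ tends to $2$ and its
eigenvector tends to $\ket{e}$, so that
$\bra{e}\Gamma[Z]\ket{e}=\Tr Z/2$. We then choose a Hermitian $H\neq0$
with $\Gamma[H]=0$ if $\Gamma$ is singular, and with
$\Gamma[H]=I-\ket{e}\bra{e}$ otherwise. This $H$ is traceless, and so
$\Lambda_t[H]\not\geq0$. Every $\Gamma\in\mathcal{K}$ has therefore a
probe. Replacing $H$ by $H+\epsilon I$, with $\epsilon>0$ small, keeps
the second relation in Eq.~(\ref{probe}) and makes
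$\Gamma^{\otimes n}[H]$ strictly positive. The new operator is a probe
for all maps near $\Gamma$. By compactness there are operators
$H_1,\dots,H_J$, on $n_1,\dots,n_J$ bodies, such that each
$\Lambda_t^{\otimes n_j}[H_j]$ is not positive and each $s\in S$ other
than a reset has a probe among them.

We can now write the initial state. We decompose each probe in any way
as $H_j=X_j-Y_j$ with $X_j,Y_j\geq0$, and assign to it a register of
$m$ cells, each made of $n_j$ bodies. On the $J$ registers we define
\begin{equation}
G_0=\bigotimes_{i=1}^{J}Y_i^{\otimes m},\qquad
G_j=X_j^{\otimes m}\otimes\bigotimes_{i\neq j}Y_i^{\otimes m},
\end{equation}
with every factor acting on its own register. On registers and carrier
together we take
\begin{equation}\label{state}
\rho\;\propto\;R\sum_{j=1}^{J}G_j\otimes I+G_0\otimes\sigma .
\end{equation}
Group $A$ holds all the registers and one half of the carrier, and
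group $B$ holds the other half. A mixture whose entanglement is
controlled by a difference of two states already appears in
Ref.~\cite{kolodynski}, and the use of $\Lambda_s^{-1}$ to find such a
difference goes back to Ref.~\cite{bylicka}. The repetition over $m$
cells is modeled on advantage distillation \cite{maurer}. Here it
allows an arbitrarily weak memory effect to overcome the noise on the
carrier, while separability at the dark times remains exact.

Consider a dark time $s$ with probe $H_j$. The right side of
Eq.~(\ref{state}) equals
\begin{equation}\label{dark}
R(G_j-G_0)\otimes I+R\sum_{i\neq0,j}G_i\otimes I
+G_0\otimes(\sigma+RI).
\end{equation}
By Eq.~(\ref{R}), the last two terms are sums of products of positive
operators on the cells and on the single bodies of the carrier. They
keep this form under the evolution. In the first term we use
\begin{equation}
X_j^{\otimes m}-Y_j^{\otimes m}=\sum_{i=1}^{m}
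X_j^{\otimes(i-1)}\otimes H_j\otimes Y_j^{\otimes(m-i)} .
\end{equation}
The only factor that need not be positive is $H_j$, and it becomes
positive at time $s$. Thus $\rho(s)$ is, for every $m$, a mixture of
product states of the cells and of the carrier bodies. It is separable
across $A|B$. In case (I) each cell is one qubit, and $\rho(s)$ is
fully separable.

At the bright time $t$ there are unit vectors $\ket{v_j}$ on which
$\Lambda_t^{\otimes n_j}[H_j]$ has a negative expectation value. Hence
\begin{equation}\label{theta}
\theta_j=\frac{\bra{v_j}\Lambda_t^{\otimes n_j}[X_j]\ket{v_j}}
{\bra{v_j}\Lambda_t^{\otimes n_j}[Y_j]\ket{v_j}}
\end{equation}
has a positive denominator and satisfies $0\leq\theta_j<1$. Let group
$A$ project every cell of register $j$ on $\ket{v_j}$. This succeeds
with nonzero probability and leaves the carrier in a state
proportional to
\begin{equation}\label{bright}
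\Lambda_t^{\otimes k}\Big[\sigma+R\sum_{j=1}^{J}\theta_j^{\,m}\,I\Big].
\end{equation}
As $m$ grows, this tends to $\Lambda_t^{\otimes k}[\sigma]$. For a
finite $m$, the projections followed by the filter
$\mathcal{D}\otimes\mathcal{D}$ then give, with probability $p>0$, a
state of coherent information $I_c>0$. The coherent information is an
achievable distillation rate \cite{devetak}, so $\rho(t)$ has
distillable entanglement at least $pI_c$.

It remains to treat all bright times at once. With the state and the
filters kept fixed, $p$ and $I_c$ are continuous in time. The product
$pI_c$ therefore exceeds a positive constant on a neighborhood of $t$.
Finitely many such neighborhoods cover $T$, and we take the tensor
product of the corresponding states. It has some number $N_0$ of
qubits and the required separability on $S$. On all of $T$ its
distillable entanglement is at least some $r_0>0$. Taking copies of it
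gives the extensive bound with $r=r_0/N_0$, and completes the proof of
(I) and (II).

When the conditions hold for one pair $s<t$, they also hold on
intervals around $s$ and $t$, so that the dark period has a finite
length. Indeed, the EB channels form a closed set. Moreover any
solution of Eq.~(\ref{propagator}) with $\Lambda_t$ invertible
preserves the trace, and the trace preserving positive, or CP, maps
form a compact set. Solutions at times approaching $s$ and $t$ would
then give a solution in the limit.

The number of qubits cannot be bounded independently of the noise.
Consider the depolarizing channel
$\Delta_q[Z]=qZ+(1-q)\Tr(Z)I/2$, which is not EB for $q>1/3$. At the
threshold,
\begin{equation}\label{depol}
\Delta_{1/3}^{\otimes N}[\rho]=2^N\int\mathrm{d}\psi\,
\bra{\psi}\rho\ket{\psi}\,\ket{\psi}\bra{\psi},
\end{equation}
where $\ket{\psi}$ runs uniformly over pure product states. Let
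$W\neq0$ be nonnegative on product states. Then
$\bra{\psi}\rho\ket{\psi}$ and $\bra{\psi}W\ket{\psi}$ are nonnegative
real analytic functions, neither identically zero, and their product
has a positive integral. The state (\ref{depol}) is thus interior to
the separable cone. By compactness of the set of inputs, all $N$-qubit
outputs remain fully separable for $q$ slightly above $1/3$. Such a
$q$ at time $t$, with $q=0$ at time $s$, satisfies (a) and (b) but
allows no revival with $N$ or fewer qubits.

The derivation extends to any $d$, provided that $\Lambda_s$ is
invertible for $s\in S$. The arguments on singular channels and resets
are then not needed, and the only other use of $d=2$ was to conclude
that $\chi_t$ is distillable. Statements (I) and (II) therefore hold
in every dimension if we require distillability across a cut at the
bright times, and replace (a) by the distillability of each $\chi_t$.
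This condition is necessary, since post-selected teleportation through
copies of $\chi_t$ lets two parties prepare $\rho(t)$.

If plain entanglement is required instead, any $\sigma$ for which
$\Lambda_t^{\otimes k}[\sigma]$ is entangled can serve as the carrier
in Eq.~(\ref{bright}), because entangled states form an open set.
Statement (I) then holds for every $d$, with (a) replaced by the
existence of such a $\sigma$ for each $t\in T$. This says that
$\Lambda_t$ is not infinitely locally entanglement annihilating
\cite{moravcikova}, which for qubits is known to be equivalent to (a)
\cite{christandl}. Statement (II) holds with $\sigma$ required to stay
entangled across a cut, and with (b$'$) replaced by the condition that
each propagator has a tensor power that is not positive. These
conditions are necessary by the same arguments as before. Whether they
have a simpler form for $d>2$ is tied to the existence of nontrivial
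tensor-stable positive maps \cite{mrw}, which we do not address.

We now apply the criterion to the qubit and reservoir Hamiltonian of
Ref.~\cite{bellomo},
\begin{equation}\label{hamiltonian}
\mathcal{H}=\omega_0\sigma_+\sigma_-+\sum_\nu\omega_\nu b_\nu^\dag b_\nu
+\sum_\nu(g_\nu\sigma_+b_\nu+\mathrm{h.c.}),
\end{equation}
with any spectral density and with the reservoir at any temperature.
Since the number of excitations is conserved, $\Lambda_t$ commutes
with phase rotations and has the form
\begin{equation}\label{covariant}
\rho_{11}(t)=a_t\rho_{11}(0)+b_t\rho_{00}(0),\quad
\rho_{10}(t)=c_t\rho_{10}(0).
\end{equation}
The partial transpose of $\chi_t$ shows that (a) reads
\begin{equation}\label{nonEB}
|c_t|^2>b_t(1-a_t).
\end{equation}
When this holds and $\Lambda_s$ is singular, Eq.~(\ref{propagator})
has no solution. For invertible $\Lambda_s$ the propagator has the
form (\ref{covariant}), with parameters given by
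\begin{equation}
a-b=\frac{a_t-b_t}{a_s-b_s},\quad b=b_t-(a-b)b_s,\quad
c=\frac{c_t}{c_s}.
\end{equation}
It is positive, or CP, exactly when $a,b\in[0,1]$ and, respectively,
\begin{eqnarray}
|c|&\leq&\sqrt{a(1-b)}+\sqrt{b(1-a)},\label{pos}\\
|c|&\leq&\sqrt{a(1-b)}.\label{cp}
\end{eqnarray}
These known conditions \cite{glinov} follow from the determinant of
the image of a pure state and from the Choi matrix. Three single qubit
functions thus decide all possible revivals, whatever the temperature.

At zero temperature $a_t=|c_t|^2=P_t$ and $b_t=0$, where $P_t$ is the
survival probability of the excitation. Both (I) and (II) reduce to
\begin{equation}\label{zeroT}
\min_{t\in T}P_t>\max_{s\in S}P_s .
\end{equation}
The state $\alpha\ket{00}+\beta\ket{11}$, with $\alpha,\beta>0$, has
concurrence $2\beta P_t\max\{0,\alpha-\beta(1-P_t)\}$ \cite{bellomo}.
With $\alpha/\beta=1-\max_SP_s$ it is dark on $S$ and bright on $T$.
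At zero temperature, therefore, no number of qubits and no initial
state gives a sequence of dark and bright periods beyond those of this
two-qubit family.

Thermal noise changes this conclusion. As an illustration we take the
generalized amplitude damping model at infinite temperature,
$a_t=1-b_t=(1+P_t)/2$ and $c_t=\sqrt{P_t}$, which is a
phenomenological extension and not the exact solution of
Eq.~(\ref{hamiltonian}). Condition (\ref{nonEB}) becomes
$P_t>3-2\sqrt2\approx0.172$. On the other hand, all two-qubit states
are separable when $2P_t+P_t^2\leq1$ \cite{rybar}, that is for
$P_t\leq\sqrt2-1\approx0.414$. For a Lorentzian reservoir of width
$\lambda$ and coupling $\gamma_0>\lambda/2$, one has \cite{bellomo}
\begin{equation}
P_t=\mathrm{e}^{-\lambda t}\Big[\cos\frac{\Omega t}{2}
+\frac{\lambda}{\Omega}\sin\frac{\Omega t}{2}\Big]^2,
\end{equation}
with $\Omega=\sqrt{2\gamma_0\lambda-\lambda^2}$. Up to its first zero
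$P_t$ decreases and the propagators are CP. Its largest later value is
$\mathrm{e}^{-2\pi\lambda/\Omega}$, which is about $0.237$ for the
ratio $\lambda=0.1\gamma_0$ used in Ref.~\cite{bellomo}. In this case
no two-qubit state ever revives, while by (I) a larger set of qubits
goes from full separability back to distillable entanglement.

The difference between (I) and (II) is shown by the eternally
non-Markovian evolution \cite{hall}, for which
$a_t=1-b_t=c_t=(1+z_t)/2$ with $z_t=\mathrm{e}^{-2t}$. Condition
(\ref{nonEB}) always holds. For $t>s$ the propagator satisfies
Eq.~(\ref{pos}), so there is no backflow of single qubit
distinguishability and a fully separable state never revives. However
Eq.~(\ref{cp}) is equivalent to $(z_s-z_t)(1-z_s)\leq0$, which fails
for $t>s>0$, while for $t<s$ one has $a>1$. Thus (b$'$) holds for
\emph{any} two disjoint compact sets $S,T\subset(0,\infty)$. Under
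this noise the entanglement between two groups of qubits can be made
to die and revive at any prescribed sequence of separated periods.

Four qubits are enough for one such revival. We take $J=m=1$,
$\sigma=\Phi$, $\ket{v}=(\ket{00}-\ket{11})/\sqrt2$ and
\begin{eqnarray}
H&=&I+\frac{\sigma_x\otimes\sigma_x-\sigma_y\otimes\sigma_y}{c_s^2}
+\frac{\sigma_z\otimes\sigma_z}{z_s^2},\nonumber\\
Y&=&\tfrac12(z_s^{-2}-1)(I-\sigma_z\otimes\sigma_z).
\end{eqnarray}
Then $\Lambda_s^{\otimes2}[H]=4\Phi$. The eigenvalues of $X=H+Y$ are
$0$, $0$ and $1+z_s^{-2}\pm2c_s^{-2}$, which are nonnegative because
$(1+z^2)(1+z)^2\geq8z^2$. Equation~(\ref{theta}) gives
\begin{equation}
\theta=1-\frac{2\,(2c_t^2/c_s^2-z_t^2/z_s^2-1)}{(z_s^{-2}-1)(1-z_t^2)}.
\end{equation}
The partial transpose of $\Lambda_t^{\otimes2}[\Phi]$ has lowest
eigenvalue $-w_t$, with $w_t=(2c_t^2+z_t^2-1)/4$. In Eq.~(\ref{dark})
we only need $\sigma+RI$ to be separable at time $s$, so we may set
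$R=w_s>0$. The state (\ref{bright}) is then entangled when
$\theta<w_t/w_s$. For $z_s=0.9$ and $z_t=0.88$ this inequality holds,
with $\theta\approx0.922$ and $w_t/w_s\approx0.955$. The entanglement
between three qubits and the fourth is zero at $s$ and nonzero at $t$.

In conclusion, we have determined when entanglement can revive among
identical qubits in independent reservoirs. Unless the noise at the
later time is entanglement breaking, every failure of positivity of
the single qubit propagator produces a revival from a fully separable
state, and every failure of complete positivity produces a revival
across a cut. No other obstruction exists, even for a whole sequence
of dark and bright periods. The link between single body memory and
revival, found in Ref.~\cite{bellomo} for one model, is thereby an
equivalence for arbitrary qubit noise.

The states used here are mixed and are adapted to the chosen times,
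and their yield $r$ may be very small. The least number of bodies, the
best yield, and the case of singular channels with $d>2$ remain to be
determined.

\end{document}
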